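\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks

\begin{document}
\title[A priori bounds for time-fractional gradient flows]{A priori bounds and blow-up for time-fractional gradient flows of nonconvex energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study large solutions of time-fractional gradient flows in Hilbert spaces whose energy is a superlinear difference of two convex functionals. The main theorem bounds a solution in the energy space in terms of the size of its initial datum and its remaining lifespan alone. It follows that global solutions are uniformly bounded, that the energy of every other maximal solution tends to $-\infty$, and that the lifespan depends continuously on the data. The theory applies to sign-changing solutions of $\partial_t^\alpha(u-u_0)-\Delta_pu=|u|^{q-2}u$ for every $0<\alpha\le1$ and in the whole range $\max\{2,p\}<q<p^*$. This extends Quittner's theorem on the semilinear heat equation to degenerate and singular diffusion and to equations with memory. At the critical exponent $q=p^*$ we prove that global solutions with bounded data are bounded in $W^{1,p}_0$, and we find the sharp threshold between decay and blow-up below the ground state energy.
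\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Consider a real Hilbert space $H$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and two proper lower-semicontinuous convex functionals $\varphi^1,\varphi^2:H\to[0,\infty]$. We put
$$
J:=\varphi^1-\varphi^2,\qquad \Phi:=1+\varphi^1+\varphi^2 .
$$
The \emph{energy} $J$ is defined on $D(\Phi)=\{\Phi<\infty\}$, while $\Phi$ measures size in the energy space. Our subject is the gradient flow
\begin{equation}\label{ee}
\frac{\dd}{\dd t}\,[k*(u-u_0)](t)+\partial\varphi^1(u(t))-\partial\varphi^2(u(t))\ni0,\qquad 0<t<T,
\end{equation}
where $(k*w)(t)=\int_0^tk(t-s)w(s)\,\dd s$. Two conditions on the kernel are in force throughout.
\begin{enumerate}
\item[(K)] Either $k$ and $\ell$ are nonnegative nonincreasing functions in $L^1_{\rm loc}([0,\infty))$ with $k*\ell=1$ on $(0,\infty)$, or $k$ is the Dirac mass at $0$ and $\ell\equiv1$. We take $\ell$ right-continuous.
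\item[(L)] There is $c_\ell\ge1$ such that $L(t):=\int_0^t\ell(s)\,\dd s\le c_\ell\,t\,\ell(t)$ for $0<t\le2$.
\end{enumerate}
The Caputo derivative of order $\alpha\in(0,1]$ corresponds to $\ell(t)=t^{\alpha-1}/\Gamma(\alpha)$ and $c_\ell=1/\alpha$. Thus the ordinary time derivative is included.

For the ordinary derivative, the convex case of \eqref{ee} belongs to the theory of Br\'ezis \cite{Br}. \^Otani \cite{O77} proved existence for differences of subdifferentials, and Ishii \cite{Is} and \^Otani \cite{O79} went on to study blow-up and long-time behavior. For time-fractional derivatives, the convex case is due to Akagi \cite{A19}. Akagi and Nakajima \cite{AN} recently treated the nonconvex case. They obtained local solutions, and global ones when the data are small or when $\varphi^1$ dominates $\varphi^2$. Their theory leaves open what happens to large solutions when $\varphi^2$ grows faster than $\varphi^1$, which is the situation in which blow-up is expected.

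The semilinear heat equation $u_t-\Delta u=|u|^{q-2}u$ in a bounded domain of $\R^d$ shows what an answer should look like. Its large-data theory rests on the a priori bound
\begin{equation}\label{AE}
\|u(t)\|_{X}\le C(R,\delta)\quad\text{whenever}\quad \|u_0\|_X\le R,\quad 0\le t<T_{\max}(u_0)-\delta ,
\end{equation}
where $X$ is a space in which the problem is well posed and $T_{\max}$ is the lifespan. For global solutions, \eqref{AE} was proved by Cazenave and Lions \cite{CL} when $(3d-4)q<6d+4$, by Giga \cite{Gi} for nonnegative solutions and all Sobolev subcritical $q$, and by Quittner \cite{Q99} for all solutions and all subcritical $q$. The full estimate, together with blow-up of the energy and continuity of $T_{\max}$, is in \cite{Q03}. We refer to \cite{Q24} for a recent survey and for extensions that are nonlocal in space.

The purpose of this paper is to prove \eqref{AE} for the abstract flow \eqref{ee}. There are two obstacles. First, Quittner's bootstrap relies on regularity estimates for a linear parabolic operator, whereas $\partial\varphi^1$ is nonlinear. Secondly, the classical arguments start from Levine's theorem \cite{Le} that a solution blows up once its energy is negative. This uses the monotonicity of the energy and the possibility of restarting the flow. A time-fractional flow cannot be restarted, and its energy may increase \cite{Fr}. The blow-up theorems for subdiffusion in \cite{VZ,BRT,FLY} rely instead on positivity and comparison.

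We overcome the second obstacle with a Hardy-type inequality. It shows that a fixed fraction of the recently dissipated energy remains lost for one unit of time. For the first, we test the equation at one time against the difference between the present and an earlier value of the solution, along a chain of times that approaches a given time $t$. Each link multiplies the bound for $\Phi$ by a fixed constant, whereas the ratio of consecutive time scales enters the final bound only once. A chain with $n$ links therefore comes within distance $\e^{-n^2}$ of $u(t)$ at the cost of a factor $C^n$. Any interpolation inequality then closes the estimate, however close to critical it is.

Our principal application is the Cauchy--Dirichlet problem for
\begin{equation}\label{pde0}
\partial_t^\alpha(u-u_0)-\Delta_pu=|u|^{q-2}u,\qquad \Delta_pu=\nabla\cdot(|\nabla u|^{p-2}\nabla u).
\end{equation}
We prove \eqref{AE} and its consequences for $0<\alpha\le1$ and $\max\{2,p\}<q<p^*:=dp/(d-p)_+$, in any bounded open set and with no sign condition (Theorem \ref{T:sub}). To our knowledge, this was known in the whole subcritical range only for $(\alpha,p)=(1,2)$. In particular, the result appears to be new for the classical $p$-Laplace equation of \cite{Ts,Is}. The restriction $q<p^*$ is necessary already for $(\alpha,p)=(1,2)$; see \cite[\S1]{Q24}.

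For bounded data we also reach $q=p^*$ (Theorem \ref{T:crit}). Every global solution is then bounded in $W^{1,p}_0$, and the smallness condition of \cite{AN} can be replaced by a sharp potential well criterion of Payne--Sattinger type \cite{PS}. Here we borrow the idea of showing that all profiles of a global solution are stationary. It was used by Ishiwata for the critical semilinear heat equation; see the account in \cite[\S3]{Ar}. We do not treat external forces. Nor do we obtain the exact blow-up rate in $L^\infty$, which for the semilinear heat equation in $\R^d$ is proved in \cite{GMS}.

\bigskip\noindent
{\bf Plan of the paper.} The abstract theorems are stated in Section \ref{S:main}. Section \ref{S:pre} lists the known results that we use, and Section \ref{S:dev} contains our basic inequalities. The a priori estimates are proved in Section \ref{S:apriori}. Section \ref{S:dyn} deals with the existence and behavior of maximal solutions. Equation \eqref{pde0} is treated in Section \ref{S:app}.

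\bigskip\noindent
{\bf Notation.} We write $r'=r/(r-1)$, $x_+=\max\{x,0\}$ and $\|\cdot\|_s$ for the $L^s$ norm. The positive constants $c$ and $C$ may change at each occurrence.

\section{Main results}\label{S:main}

Let $\mu=-\dd\ell$ be the measure on $(0,\infty)$ with $\mu((s,t])=\ell(s)-\ell(t)$. The \emph{dissipation} of $g\in L^2(0,t;H)$ is
\begin{align*}
Q[g](t)&:=\frac12\int_0^t\big(\ell(s)+\ell(t-s)\big)\|g(s)\|^2\,\dd s\\
&\qquad+\frac12\int_{(0,t)}\int_h^t\|g(s)-g(s-h)\|^2\,\dd s\,\mu(\dd h)\ \in[0,\infty].
\end{align*}

\begin{definition}[Solutions]\label{D:sol}
Let $u_0\in D(\Phi)$ and $T\in(0,\infty]$. A function $u$ is a \emph{strong solution} of \eqref{ee} on $[0,T)$ if there are $\xi,\eta\in L^2_{\rm loc}([0,T);H)$ such that, almost everywhere in $(0,T)$,
\begin{equation}\label{vol}
\xi\in\partial\varphi^1(u),\qquad\eta\in\partial\varphi^2(u),\qquad u=u_0+\ell*g,\quad\text{where } g:=\eta-\xi .
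\end{equation}
It is an \emph{energy solution} if, in addition, $u\in C([0,T);H)$, $u(0)=u_0$, $\Phi(u(\cdot))$ is locally bounded on $[0,T)$, and
\begin{equation}\label{EI}
J(u(t))+Q[g](t)\le J(u_0)\quad\text{for all }t\in[0,T).
\end{equation}
An energy solution is called \emph{maximal} if $T=\infty$ or if $\Phi(u(\cdot))$ is unbounded on $[0,T)$.
\end{definition}

\begin{remark}\label{R:sol}
(i) By (K), the last equation in \eqref{vol} is equivalent to $k*(u-u_0)=1*g$. Our strong solutions are therefore those of \cite{AN}. If $\ell\equiv1$, the chain rule \cite[Lemma 3.3]{Br} shows that every strong solution is an energy solution. For general kernels, energy solutions are constructed in Theorem \ref{T:dyn}. For \eqref{pde0} with bounded data, the unique locally bounded solution is an energy solution (Lemma \ref{L:bdd}).

(ii) Condition (L) also holds for multi-term and distributed-order derivatives. For these, the Laplace transform satisfies $1/\hat\ell(\lambda)=\int\lambda^\beta\,\nu(\dd\beta)$ with a finite measure $\nu\ne0$ on $(0,1)$. Since $\e^{-1}L(t)\le\hat\ell(1/t)\le2L(t)$, there is $A>1$ with $L(At)\ge2L(t)$ for $t\le2$. Hence $L(t)\le L(At)-L(t)\le At\,\ell(t)$.
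\end{remark}

We impose the following structure, with a constant $c_0\ge1$.
\begin{enumerate}
\item[(B1)] $\Phi(-2w)\le c_0\Phi(w)$ for all $w\in H$, and there are $0<p<q$ such that
\begin{align*}
(\xi,w)&\le p\,\varphi^1(w)+c_0\quad\text{if }\xi\in\partial\varphi^1(w),\\
(\eta,w)&\ge q\,\varphi^2(w)-c_0\quad\text{if }\eta\in\partial\varphi^2(w).
\end{align*}
\item[(B2)] There is $r>2$ such that $\|w\|^r\le c_0\Phi(w)$ for all $w\in H$.
\item[(B3)] There are $a,b>0$ such that $\varphi^2(w)\le c_0+c_0(1+\varphi^1(w))^a\|w\|^b$ for all $w\in D(\varphi^1)$.
\end{enumerate}
Condition (B1) is of Ambrosetti--Rabinowitz type. It holds whenever $\varphi^1$ and $\varphi^2$ are even and homogeneous of degrees $p<q$. Condition (B3) expresses subcriticality, and no relation between $a$ and $b$ is required. For a solution on $[0,T)$ we set
$$
\Lambda(t):=\Phi(u_0)+L\big(\min\{1,T-t\}\big)^{-r/(r-2)} .
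$$
Our first estimate does not need (B3).

\begin{theorem}[Estimate without growth restriction]\label{T:approx}
Assume {\rm(B1)} and {\rm(B2)}. There is a constant $C$, depending only on $c_\ell,c_0,p,q,r$, with the following property. For every energy solution $u$ on $[0,T)$, every $t\in[0,T)$ and every integer $n\ge0$, there is $v_n\in H$ such that
$$
\|u(t)-v_n\|\le C\e^{-n^2}\Lambda(t)^{1/r}\quad\text{and}\quad\Phi(v_n)\le C^{n+1}\Lambda(t).
$$
\end{theorem}

The next theorem is the main result of the paper.

\begin{theorem}[A priori bound]\label{T:main}
Assume {\rm(B1)--(B3)}. Every energy solution on $[0,T)$ satisfies
\begin{equation}\label{main}
\Phi(u(t))\le C\Lambda(t)\exp\Big(C\sqrt{\log\Lambda(t)}\Big)\quad\text{for all }t\in[0,T),
\end{equation}
where $C$ depends only on $c_\ell,c_0,p,q,r,a,b$. In particular, if $T=\infty$, then $\sup_{t\ge0}\Phi(u(t))$ is bounded in terms of $\Phi(u_0)$, $L(1)$ and these constants.
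\end{theorem}

The right-hand side of \eqref{main} is at most $C_\vep\Lambda(t)^{1+\vep}$ for every $\vep>0$. The exponent $r/(r-2)$ in $\Lambda$ cannot be lowered, as the scalar equation $u'=|u|^{r-2}u$ shows.

For existence we add two conditions of the type used in \cite{O77,AN}.
\begin{enumerate}
\item[(A1)] The sublevel sets of $\varphi^1$ are compact in $H$.
\item[(A2)] $D(\partial\varphi^1)\subset D(\partial\varphi^2)$, and there are $\nu\in[0,1)$ and a nondecreasing function $M$ such that $\|\eta\|\le\nu\|\xi\|+M(\varphi^1(w))$ whenever $\xi\in\partial\varphi^1(w)$ and $\eta\in\partial\varphi^2(w)$.
\end{enumerate}

\begin{theorem}[Maximal solutions]\label{T:dyn}
Assume {\rm(A1), (A2)} and {\rm(B1)--(B3)}.
\begin{enumerate}
\item[\rm(i)] Every $u_0\in D(\varphi^1)$ is the initial datum of a maximal energy solution.
\item[\rm(ii)] If $u$ is a maximal energy solution on $[0,T)$ and $T<\infty$, then $J(u(t))\to-\infty$ and $\varphi^1(u(t))\to\infty$ as $t\to T$.
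\item[\rm(iii)] Let $u_n$ be maximal energy solutions on $[0,T_n)$ with $u_n(0)\to u_0$ in $H$ and $\varphi^1(u_n(0))\to\varphi^1(u_0)<\infty$. Then there is a maximal energy solution $u$ on some $[0,T)$ with datum $u_0$ such that, along a subsequence, $T_n\to T$ and $u_n\to u$ in $H$ locally uniformly on $[0,T)$.
\item[\rm(iv)] If $L(\infty)=\infty$ and $u$ is an energy solution on $[0,\infty)$, then its orbit is precompact in $H$. Every limit point $w$ as $t\to\infty$ satisfies $\partial\varphi^1(w)\cap\partial\varphi^2(w)\neq\emptyset$ and $J(w)\le J(u_0)$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}\label{S:pre}

\subsection{Subdifferentials and the chain rule}

Let $\varphi:H\to[0,\infty]$ be proper, lower-semicontinuous and convex. We use the following facts from \cite{Br}. The Moreau--Yosida regularization $\varphi_\lambda$ is convex, has a Lipschitz continuous gradient $\partial\varphi_\lambda$, and increases to $\varphi$ as $\lambda\downarrow0$. With $R_\lambda=(I+\lambda\partial\varphi)^{-1}$,
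$$
\varphi_\lambda(w)=\frac{\|w-R_\lambda w\|^2}{2\lambda}+\varphi(R_\lambda w),\qquad\partial\varphi_\lambda(w)=\frac{w-R_\lambda w}{\lambda}\in\partial\varphi(R_\lambda w),
$$
and $\|\partial\varphi_\lambda(w)\|\le\|\zeta\|$ for all $\zeta\in\partial\varphi(w)$. The graph of $\partial\varphi$ is closed under strong--weak convergence, both in $H$ and in $L^2(0,S;H)$.

The next inequality is \cite[Proposition 4.2 (ii)]{AN}, or \cite[Lemma 3.3]{Br} when $\ell\equiv1$. We need it only in Section \ref{S:app}.

\begin{proposition}\label{P:chain}
Let $w_0\in D(\varphi)$, $G,\zeta\in L^2(0,S;H)$ and $w=w_0+\ell*G$. If $\zeta\in\partial\varphi(w)$ a.e., then $\varphi(w)\le\varphi(w_0)+\ell*(G,\zeta)$ a.e.~in $(0,S)$.
\end{proposition}

\subsection{Two compactness theorems}

These results are used only at the critical exponent. Let $1<p<d$ and $q=p^*$. The first is Solimini's profile decomposition \cite{So}; see \cite[\S4.2]{Ti} for bounded domains and \cite{Ok} for the splitting of integrals.

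\begin{proposition}\label{P:prof}
Let $\Omega\subset\R^d$ be bounded, and let $(w_n)$ be bounded in $W^{1,p}_0(\Omega)$ and extended by zero. Along a subsequence there are at most countably many \emph{profiles} $U^j\in D^{1,p}(\R^d)$, $j\ge0$, and rescalings $\RR^j_nw=(\rho^j_n)^{d/q}w(x^j_n+\rho^j_n\,\cdot\,)$ with the following properties: $(x^0_n,\rho^0_n)=(0,1)$, $\rho^j_n\to0$ for $j\ge1$, $\RR_n^jw_n\rightharpoonup U^j$ in $D^{1,p}(\R^d)$, and
$$
\sum_j\|\nabla U^j\|_p^p\le\limsup_{n\to\infty}\|\nabla w_n\|_p^p,\qquad\sum_j\|U^j\|_q^q=\lim_{n\to\infty}\|w_n\|_q^q .
$$
\end{proposition}

\begin{proposition}[Boccardo--Murat \cite{BM}]\label{P:BM}
Let $B$ be a ball. If $W_n\rightharpoonup U$ in $W^{1,p}(B)$ and $(\Delta_pW_n)$ is bounded in $L^1(B)$, then $\nabla W_n\to\nabla U$ a.e.~in $B$ along a subsequence.
\end{proposition}

\section{Some devices}\label{S:dev}

\subsection{The dissipation}

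The functional $g\mapsto Q[g](t)$ is convex, and it is lower-semicontinuous on $L^2(0,t;H)$ by Fatou's lemma. Hence it is weakly lower-semicontinuous. It arises from the following integrated form of a well-known identity for Volterra operators (cf.~\cite{Za} and \cite[Proposition 3.5]{A19}). It is essential for us to keep the double integral in $Q$.

\begin{lemma}\label{L:id}
If $g\in W^{1,1}(0,t;H)$, then $\int_0^t\big((\ell*g)',g\big)\,\dd s=Q[g](t)$.
\end{lemma}

\begin{proof}
Since $(\ell*g)'=\ell\,g(0)+\ell*g'$, the left-hand side is a bounded linear functional of $\ell\in L^1(0,t)$. On $(0,t)$ we have $\ell=\ell(t-)+\int_{(0,t)}1_{(0,h)}\,\mu(\dd h)$. By Fubini's theorem it suffices to treat $\ell=1_{(0,h)}$ with $0<h\le t$. In that case $(\ell*g)'(s)=g(s)-g(s-h)1_{\{s>h\}}$. The claim follows by integrating
$$
2(g(s)-g(s-h),g(s))=\|g(s)\|^2-\|g(s-h)\|^2+\|g(s)-g(s-h)\|^2
$$
over $(h,t)$.
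\end{proof}

We define the \emph{recent dissipation} by
$$
\D[g](t):=\int_{(t-1)_+}^t\ell(t-s)\|g(s)\|^2\,\dd s\ \le\ 2Q[g](t),
$$
and omit $g$ from $\D[g]$ and $Q[g]$ when it is clear. By (L), $0<\ell(1)\le L(2)\le2c_\ell\ell(2)$. In particular, a bound for $\D$ gives local $L^2$ bounds for $g$. The next lemma is a localized form of \cite[Lemma 4.3]{AN}.

\begin{lemma}\label{L:mod}
If $\D\le A$ on $[0,t]$, then
$$
\|(\ell*g)(t)-(\ell*g)(s)\|\le3\sqrt{A\,L(t-s)}\quad\text{for }(t-1)_+\le s\le t .
$$
\end{lemma}

\begin{proof}
Put $h=t-s$ and $\omega(\sigma)=\ell(\sigma)-\ell(\sigma+h)\ge0$, and extend $g$ by zero to negative times. The difference equals
$$
\int_s^t\ell(t-\sigma)g(\sigma)\,\dd\sigma-\int_0^s\omega(\sigma)g(s-\sigma)\,\dd\sigma .
$$
The first integral has norm at most $\sqrt{AL(h)}$. We have $\int_0^s\omega\,\dd\sigma\le L(h)$, and $\omega\le\ell(n)-\ell(n+2)$ on $(n,n+1)$ for $n\ge1$. Thus
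$$
\int_0^s\omega(\sigma)\|g(s-\sigma)\|^2\,\dd\sigma\le A+\sum_{n\ge1}\big(\ell(n)-\ell(n+2)\big)\frac{A}{\ell(1)}\le3A,
$$
and the second integral has norm at most $\sqrt{3AL(h)}$.
\end{proof}

\subsection{Persistence of the dissipation}

The function $Q$ need not be monotone in time. Inequality \eqref{persist} below is our substitute for monotonicity.

\begin{lemma}[Hardy-type inequality]\label{L:hardy}
Let $g\in L^2_{\rm loc}([0,T);H)$, $0<t<T$, $\D(t)<\infty$ and $\beta=\min\{t,1\}$. With $C$ depending only on $c_\ell$,
\begin{equation}\label{hardy}
\D(t)\le C\ell(\beta)\int_{t-\beta}^t\|g\|^2\,\dd s+C\int_{(0,\beta)}\int_{t-\beta+h}^t\|g(s)-g(s-h)\|^2\,\dd s\,\mu(\dd h)
\end{equation}
and
\begin{equation}\label{persist}
\D(t)\le C\,Q(t')\quad\text{for all }t'\in[t,t+1]\cap[0,T).
\end{equation}
\end{lemma}

\begin{proof}
By (L), $(\log L)'(\sigma)\ge1/(c_\ell\sigma)$ a.e.~in $(0,2)$. Hence, for $N\ge1$ and $\sigma\le2$,
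$$
(\sigma/N)\,\ell(\sigma/N)\le L(\sigma/N)\le N^{-1/c_\ell}L(\sigma)\le c_\ell N^{-1/c_\ell}\sigma\,\ell(\sigma).
$$
Fix an integer $N\ge(4c_\ell)^{c_\ell}$, so that
\begin{equation}\label{scal}
\ell(\sigma/N)\le\tfrac N4\,\ell(\sigma)\quad\text{for }0<\sigma\le2 .
\end{equation}
Let $G(\sigma)=g(t-\sigma)$ and $0<h\le\beta/N$. For $0\le j<N$ and $0<\sigma<h$,
$$
\|G(\sigma)\|^2\le2\|G(\sigma+jh)\|^2+2N\sum_{0\le i<j}\|G(\sigma+(i+1)h)-G(\sigma+ih)\|^2 .
$$
Integrating in $\sigma$ and averaging in $j$, we obtain
$$
\int_0^h\|G\|^2\,\dd\sigma\le\frac2N\int_0^{Nh}\|G\|^2\,\dd\sigma+2N\int_0^{\beta-h}\|G(\sigma+h)-G(\sigma)\|^2\,\dd\sigma .
$$
Now integrate over $h\in(0,\beta/N]$ with respect to $\mu$. The left-hand side becomes
$$
\int_0^\beta\big(\ell(\sigma)-\ell(\beta/N)\big)_+\|G\|^2\,\dd\sigma\ge\D(t)-\frac N4\,\ell(\beta)\int_0^\beta\|G\|^2\,\dd\sigma .
$$
The first term on the right becomes at most $\frac2N\int_0^\beta\ell(\sigma/N)\|G\|^2\,\dd\sigma$, which is at most $\frac12\D(t)$ by \eqref{scal}. Absorbing it gives \eqref{hardy}.

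The double integral in \eqref{hardy} is at most $2Q(t')$. For $s\in(t-\beta,t)$ we have $\ell(\beta)\le\ell(s)$ if $t\le1$, and $\ell(\beta)\le2c_\ell\ell(2)\le2c_\ell\ell(t'-s)$ if $t>1$. This proves \eqref{persist}.
\end{proof}

\subsection{A two-point inequality}

For $\theta\in\R$ and $n$ large, $\theta v$ lies on the segment between $(-2)^nv$ and $(-2)^{n+1}v$. Hence (B1) and convexity give
\begin{equation}\label{doubling}
\Phi(\theta v)\le C_\theta\Phi(v),\qquad\Phi(\theta(w-v))\le C_\theta\big(\Phi(w)+\Phi(v)\big).
\end{equation}

\begin{lemma}\label{L:two}
Assume {\rm(B1)}. If $\xi\in\partial\varphi^1(w)$, $\eta\in\partial\varphi^2(w)$ and $v\in D(\Phi)$, then
$$
\Phi(w)\le C\big(\|\eta-\xi\|\,\|w-v\|+J(w)_++\Phi(v)\big).
$$
\end{lemma}

\begin{proof}
Fix $\vep\in(0,1)$ with $p_\vep:=(1+\vep)p<q_\vep:=(1-\vep)q$. Since $\varphi^i\ge0$, the definition of the subdifferential gives
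$$
(\eta,v/\vep-w)\le\varphi^2(v/\vep),\qquad(\xi,-v/\vep-w)\le\varphi^1(-v/\vep).
$$
Using \eqref{doubling}, (B1) and $\Phi\ge1$, we find
\begin{align*}
(\eta-\xi,w-v)&\ge(1-\vep)(\eta,w)-(1+\vep)(\xi,w)-C\Phi(v)\\
&\ge q_\vep\varphi^2(w)-p_\vep\varphi^1(w)-C\Phi(v)\\
&=\frac{q_\vep-p_\vep}2\,(\Phi(w)-1)-\frac{q_\vep+p_\vep}2\,J(w)-C\Phi(v).\qedhere
\end{align*}
\end{proof}

\section{Proofs of Theorems \ref{T:approx} and \ref{T:main}}\label{S:apriori}

In this section (B1) and (B2) hold, $u$ is an energy solution on $[0,T)$, and
$$
\gamma:=1-2/r\in(0,1),\qquad\text{so that}\quad2/r'=1+\gamma .
$$
By \eqref{EI}, the functions $Q$ and $\D$ are locally bounded on $[0,T)$. Lemma \ref{L:mod} then shows that $\ell*g$ is continuous, so $u=u_0+\ell*g$ at every time.

Call a time $s$ \emph{regular} if the two inclusions in \eqref{vol} hold at $s$. By averaging, for $0<h\le\min\{1,t\}$ there is a regular $s\in(t-h,t)$ with
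\begin{equation}\label{mean}
L(h)\|g(s)\|^2\le\int_{t-h}^t\ell(t-\sigma)\|g(\sigma)\|^2\,\dd\sigma\le\D(t).
\end{equation}
Since $J(u(s))\le J(u_0)$, Lemma \ref{L:two} gives, for regular $s$ and all $v\in D(\Phi)$,
\begin{equation}\label{two}
\Phi(u(s))\le C\big(\|g(s)\|\,\|u(s)-v\|+\Phi(v)+\Phi(u_0)\big).
\end{equation}
Take $v=u_0$ and use (B2) and Young's inequality. Since $Q(s)\le\Phi(u_0)+\Phi(u(s))$, we obtain
\begin{equation}\label{one}
\Phi(u(s))+Q(s)\le C\big(\|g(s)\|^{r'}+\Phi(u_0)\big)\quad\text{for regular }s .
\end{equation}

We first show that a large recent dissipation forces blow-up within a short time.

\begin{proposition}\label{P:diss}
We have $\D(t)\le C\Lambda(t)$ for all $t\in[0,T)$.
\end{proposition}

\begin{proof}
By \eqref{persist} and \eqref{one}, there is $C_1$ such that
$$
\D(t)\le C_1\big(\|g(s)\|^{r'}+\Phi(u_0)\big)\quad\text{for a.e. }s\in(t,t+1)\cap(0,T).
$$
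If $\D(t)\ge A\ge2C_1\Phi(u_0)$, then $\|g(s)\|^2\ge(A/(2C_1))^{1+\gamma}$ for these $s$. Put $C_2=2(2C_1)^{1+\gamma}$. For $0<h\le1$ with $t+h<T$, the definition of $\D$ now yields the implication
\begin{equation}\label{double}
\D(t)\ge A\ge2C_1\Phi(u_0),\quad L(h)A^\gamma\ge C_2\quad\Longrightarrow\quad\D(t+h)\ge2A .
\end{equation}

Fix $t$, and let $A=\D(t)$, $\delta=\min\{1,T-t\}$ and $c_1=(1-2^{-\gamma})/2$. Suppose that $A\ge2C_1\Phi(u_0)$ and $c_1L(\delta)A^\gamma\ge C_2$. The numbers $h_j=c_12^{-j\gamma}\delta$, $j\ge0$, have sum $\delta/2$. Since $L$ is concave, $L(h_j)(2^jA)^\gamma\ge c_1L(\delta)A^\gamma\ge C_2$. Repeated use of \eqref{double} gives $\D(t+h_0+\dots+h_{j-1})\ge2^jA$ for all $j$. This contradicts the boundedness of $\D$ on $[0,t+\delta/2]$. Hence $A\le C(\Phi(u_0)+L(\delta)^{-1/\gamma})$.
\end{proof}

We next convert a bound for $\D$ into a pointwise bound for $\Phi$.

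\begin{proposition}\label{P:links}
Let $t\in[0,T)$ and $A\ge\max\{\Phi(u_0),\,L(1)^{-1/\gamma},\,\sup_{[0,t]}\D\}$. For every integer $n\ge0$ there is $v_n\in H$ with
\begin{equation}\label{vn}
\|u(t)-v_n\|\le3\e^{-n^2}A^{1/r},\qquad\Phi(v_n)\le C^{n+1}A .
\end{equation}
If {\rm(B3)} holds as well, then $\Phi(u(t))\le CA\exp(C\sqrt{\log A})$.
\end{proposition}

\begin{proof}
Fix $n$. For $j=0,\dots,n$ put $\tau_j=\e^{-2nj}A^{-\gamma}\le L(1)$, and define $h_j\in(0,1]$ by $L(h_j)=\tau_j$. If $h_j\ge t$, let $s_j=0$. Otherwise use \eqref{mean} to choose a regular $s_j\in(t-h_j,t)$ with $\|g(s_j)\|^2\le A/\tau_j$. In both cases, $w_j:=u(s_j)$ satisfies
\begin{equation}\label{near}
\|u(t)-w_j\|\le3\sqrt{A\tau_j}
\end{equation}
by Lemma \ref{L:mod}. We claim that
\begin{equation}\label{rec}
\Phi(w_0)\le CA,\qquad\Phi(w_{j+1})\le C\big(\e^nA+\Phi(w_j)\big)\quad(0\le j<n).
\end{equation}
Each inequality is trivial if the time on its left-hand side is $0$. Otherwise the first follows from \eqref{one}, because $(A/\tau_0)^{r'/2}=A$. The second follows from \eqref{two} with $s=s_{j+1}$ and $v=w_j$, because
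$$
\|g(s_{j+1})\|\,\|w_{j+1}-w_j\|\le\sqrt{A/\tau_{j+1}}\cdot6\sqrt{A\tau_j}=6\e^nA .
$$
Iterating \eqref{rec}, with $C\ge1$, gives $\Phi(w_n)\le(2C)^{n+1}\e^nA$. Together with \eqref{near}, this proves \eqref{vn} for $v_n=w_n$.

Now assume (B3) and put $Y=\Phi(u(t))<\infty$. We may suppose that $Y\ge A$. By \eqref{EI} and convexity,
$$
Y=1+J(u(t))+2\varphi^2(u(t))\le\Phi(u_0)+\varphi^2(2v_n)+\varphi^2\big(2(u(t)-v_n)\big).
$$
By \eqref{doubling} and \eqref{vn}, $\Phi(2(u(t)-v_n))\le C^{n+1}Y$. Hence (B3) gives
$$
Y\le C^{n+1}\big(A+Y^{a+b/r}\e^{-bn^2}\big)\quad\text{for all }n\ge0 .
$$
Take the least $n$ with $bn^2\ge(a+b/r)\log Y$. Since $A\ge1$, we get $Y\le CA\exp(C\sqrt{\log Y})$. Taking logarithms shows that $\log Y\le2\log A+C$. Inserting this into the preceding inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems {\rm\ref{T:approx}} and {\rm\ref{T:main}}]
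The function $\Lambda$ is nondecreasing, and $\Lambda\ge\Phi(u_0)+L(1)^{-1/\gamma}$. By Proposition \ref{P:diss}, we may apply Proposition \ref{P:links} with $A=C\Lambda(t)$.
\end{proof}

\section{Proof of Theorem \ref{T:dyn}}\label{S:dyn}

As in \cite{AN}, we approximate $\varphi^2$ by $\varphi^2_\lambda$. We need the full inequality \eqref{EI} for the approximate solutions, so we include their construction.

\begin{lemma}\label{L:lip}
Assume {\rm(A1)}. Let $\psi:H\to[0,\infty)$ be convex with a Lipschitz continuous gradient, and let $u_0\in D(\varphi^1)$. Then \eqref{ee}, with $\psi$ in place of $\varphi^2$, has an energy solution on $[0,\infty)$.
\end{lemma}

\begin{proof}
The map $F=\nabla\psi-\partial\varphi^1_\lambda$ has a finite Lipschitz constant $K$. The Picard iterates $z_0=u_0$, $z_{m+1}=u_0+\ell*F(z_m)$ converge locally uniformly to a solution of $u_\lambda=u_0+\ell*g_\lambda$, $g_\lambda=F(u_\lambda)$, by contraction in an exponentially weighted norm. They satisfy $\|z_{m+1}'\|\le\|F(u_0)\|\ell+K\ell*\|z_m'\|$. Thus all $\|z_m'\|$ are dominated by the locally integrable solution of $y=\|F(u_0)\|\ell+K\ell*y$. It follows that $u_\lambda$ and $g_\lambda$ belong to $W^{1,1}_{\rm loc}([0,\infty);H)$, and Lemma \ref{L:id} gives
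\begin{equation}\label{idlam}
\varphi^1_\lambda(u_\lambda(t))-\psi(u_\lambda(t))+Q[g_\lambda](t)=\varphi^1_\lambda(u_0)-\psi(u_0).
\end{equation}

Let $m(t)=1+\max_{[0,t]}\|u_\lambda\|$. Since $\psi$ grows at most quadratically, $\varphi^1_\lambda(u_\lambda)+Q[g_\lambda]\le Cm^2$ with $C$ independent of $\lambda$. Lemma \ref{L:mod} yields $m(t+h)\le m(t)+C\sqrt{L(h)}\,m(t+h)$ for $h\le1$. Choosing $h$ small, we see that $m$, $\varphi^1_\lambda(u_\lambda)$ and $Q[g_\lambda]$ are locally bounded, uniformly in $\lambda$.

On each bounded interval the $u_\lambda$ are therefore equicontinuous, the $R_\lambda u_\lambda$ take values in a fixed sublevel set of $\varphi^1$, and $\|u_\lambda-R_\lambda u_\lambda\|^2\le C\lambda$. By (A1) and Ascoli's theorem, along a sequence $\lambda\to0$ we have $u_\lambda\to u$ locally uniformly and $g_\lambda\rightharpoonup g$ in $L^2_{\rm loc}$. Then $u=u_0+\ell*g$ and $\nabla\psi(u)-g\in\partial\varphi^1(u)$. Lower semicontinuity in \eqref{idlam} gives \eqref{EI}.
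\end{proof}

\begin{lemma}\label{L:loc}
Assume {\rm(A1), (B1)} and {\rm(B3)}.
\begin{enumerate}
\item[\rm(i)] $\varphi^2$ is bounded and uniformly continuous on each sublevel set of $\varphi^1$.
\item[\rm(ii)] For each $R>0$ there is $\tau(R)>0$ with the following property. Let $u$ be an energy solution on $[0,T)$ for the pair $(\varphi^1,\varphi^2)$ or $(\varphi^1,\varphi^2_\lambda)$. If $\varphi^1(u_0)\le R$ and $\varphi^2(u)\le R$ on $[0,t_0]$, then $\varphi^2(u)\le R+1$ on $[0,t_0+\tau(R)]\cap[0,T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Boundedness follows from (A1) and (B3). Let $w_n\to w$ within a sublevel set, and let $0<\vep<1$. By convexity,
$$
\varphi^2(w_n)\le(1-\vep)\,\varphi^2\big(w/(1-\vep)\big)+\vep\,\varphi^2\big((w_n-w)/\vep\big).
$$
By (B3) and \eqref{doubling}, the upper limit of the last term is at most $\vep c_0$. The convex function $\theta\mapsto\varphi^2(\theta w)$ is finite on $\R$, hence continuous. Letting $\vep\to0$ gives $\limsup\varphi^2(w_n)\le\varphi^2(w)$. So $\varphi^2$ is continuous on the sublevel set, which is compact.

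(ii) By (i), $\varphi^2(u(\cdot))$ is continuous. For either pair, \eqref{EI} implies
\begin{equation}\label{crude}
\varphi^1(u(t))+Q(t)\le\varphi^1(u_0)+\varphi^2(u(t)).
\end{equation}
Suppose that $\varphi^2(u)$ first reaches $R+1$ at a time $t_1\le t_0+1$. On $[0,t_1]$ we have $\varphi^1(u)+Q\le2R+1$, so $\|u(t_1)-u(t_0)\|^2\le18(2R+1)L(t_1-t_0)$. Since $\varphi^2(u(t_1))-\varphi^2(u(t_0))\ge1$, uniform continuity bounds $t_1-t_0$ from below in terms of $R$.
\end{proof}

The next lemma uses neither (A1), (A2) nor (B3). This will allow us to apply it at the critical exponent.

\begin{lemma}\label{L:vanish}
Assume {\rm(B1)} and {\rm(B2)}, and let $u$ be an energy solution on $[0,T)$.
\begin{enumerate}
\item[\rm(i)] If $T=\infty$ and $L(\infty)=\infty$, then $\D(t)\to0$ as $t\to\infty$.
\item[\rm(ii)] If $T<\infty$ and $Q$ is bounded, then $\int_{(t-h)_+}^t\ell(t-s)\|g(s)\|^2\,\dd s\to0$ as $h\to0$, uniformly in $t<T$.
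\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Proposition \ref{P:diss}, \eqref{mean} and \eqref{one}, every interval of length one contains a time $s$ with $Q(s)\le C$. By monotone convergence,
\begin{equation}\label{total}
\int_0^T\ell(s)\|g(s)\|^2\,\dd s+\int_{(0,T)}\int_h^T\|g(s)-g(s-h)\|^2\,\dd s\,\mu(\dd h)<\infty .
\end{equation}
Hence the double integral in \eqref{hardy} tends to zero as $t\to\infty$. It remains to show that $\int_{t-1}^t\|g\|^2\,\dd s\to0$.

If $\mu=0$, then $\ell$ is constant and this follows from \eqref{total}. Otherwise there is $h>0$ with $g(\cdot+h)-g\in L^2(0,\infty;H)$. Then $y(t):=\|g\|_{L^2(t,t+h;H)}$ satisfies $y(t+jh)-y(t)\to0$ as $t\to\infty$, for each $j$. Given $n$, choose $s\in(t+nh,t+nh+1)$ with $Q(s)\le C$. This gives
$$
\sum_{j=0}^{n-1}\ell\big((n-j)h+1\big)\,y(t+jh)^2\le2C .
$$
Therefore $\limsup_{t\to\infty}y(t)^2\le2C/\sum_{j=1}^n\ell(jh+1)$. The right-hand side tends to zero as $n\to\infty$, because $L(\infty)=\infty$.

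(ii) Now \eqref{total} holds and $g\in L^2(0,T;H)$. Put $g^R=(1-R/\|g\|)_+\,g$. The map $x\mapsto(1-R/\|x\|)_+x$ is nonexpansive in $H$, and $g^R\to0$ pointwise as $R\to\infty$. By \eqref{hardy} and dominated convergence, $\sup_{t<T}\D[g^R](t)\to0$. The integral in (ii) is at most $2\D[g^R](t)+2R^2L(h)$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{T:dyn}}]
We prove (i) and (iii) together. For (i), let $u_n$ be the solution given by Lemma \ref{L:lip} with $\psi=\varphi^2_{1/n}$ and datum $u_0$, and let $T_n=\infty$. For (iii), let $u_n$ be as stated. In both cases put
$$
m_n(S)=\sup\{\varphi^2(u_n(t)):0\le t\le S,\ t<T_n\}.
$$
By maximality and \eqref{crude}, $m_n(S)=\infty$ if $T_n\le S$. Pass to a subsequence along which $m(S)=\lim m_n(S)\in[0,\infty]$ exists for every rational $S>0$. Let $T$ be the supremum of those $S$ with $m(S)<\infty$. Lemma \ref{L:loc} with $t_0=0$ gives $T>0$, and clearly $T\le\liminf T_n$.

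On each interval $[0,S]$ with $S<T$, inequality \eqref{crude} bounds $\varphi^1(u_n)$ and $Q[g_n]$ for large $n$. So the $u_n$ are equicontinuous with values in a compact set, and $g_n=\eta_n-\xi_n$ is bounded in $L^2(0,S;H)$. By (A2), $\|\eta_n\|\le\nu\|\xi_n\|+C$, so $\xi_n$ and $\eta_n$ are bounded there too. Along a diagonal subsequence, $u_n\to u$ locally uniformly on $[0,T)$, and $\xi_n\rightharpoonup\xi$, $\eta_n\rightharpoonup\eta$ in $L^2_{\rm loc}([0,T);H)$. Strong--weak closedness gives \eqref{vol}. By Lemma \ref{L:loc} (i), $\varphi^2(u_n)\to\varphi^2(u)$ locally uniformly, and the initial energies converge to $J(u_0)$. Since $\varphi^2_{1/n}\le\varphi^2$, lower semicontinuity gives \eqref{EI}. Thus $u$ is an energy solution on $[0,T)$.

Suppose that $T<\infty$ and $\Phi(u)\le R-1$ on $[0,T)$. Choose $S<T$ with $S+\tau(R)>T$. For large $n$ we have $\varphi^1(u_n(0))\le R$ and $m_n(S)\le R$. Lemma \ref{L:loc} (ii) then gives $m_n(S+\tau(R))\le R+1$, contrary to the definition of $T$. So $u$ is maximal, and (i) is proved.

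To finish (iii), suppose that $\limsup T_n>T$, and choose a rational $S$ strictly between the two. For some $\delta>0$ and infinitely many $n$ we have $T_n\ge S+\delta$. Theorem \ref{T:main} bounds $m_n(S)$ along these $n$, which contradicts $m(S)=\infty$. Hence $T_n\to T$.

(ii) If $\D$ were bounded on $[0,T)$, Proposition \ref{P:links} would bound $\Phi(u)$. Since $\D$ is locally bounded, there are therefore $t_j\to T$ with $\D(t_j)\to\infty$. By \eqref{persist}, $Q\ge c\,\D(t_j)$ on all of $[t_j,T)$ for large $j$. So $J(u(t))\to-\infty$ by \eqref{EI}. Then $\varphi^2(u(t))\to\infty$, and $\varphi^1(u(t))\to\infty$ by Lemma \ref{L:loc} (i).

(iv) Precompactness follows from Theorem \ref{T:main} and (A1). Let $t_n\to\infty$ and $u(t_n)\to w$. By Lemma \ref{L:vanish} (i), there are $h_n\to0$ with $\D(t_n)/L(h_n)\to0$. By \eqref{mean} there are regular $s_n\in(t_n-h_n,t_n)$ with $g(s_n)\to0$, and $u(s_n)\to w$ by Lemma \ref{L:mod}. By (A2), $\xi(s_n)$ and $\eta(s_n)$ are bounded. Along a subsequence they have a common weak limit, which belongs to $\partial\varphi^1(w)\cap\partial\varphi^2(w)$. Finally, $J(w)\le J(u_0)$ by \eqref{EI} and Lemma \ref{L:loc} (i).
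\end{proof}

\section{Applications}\label{S:app}

Let $\Omega\subset\R^d$ be a bounded open set, and let
$$
\max\{1,2d/(d+2)\}<p<\infty,\qquad\max\{2,p\}<q<\infty .
$$
For any kernel satisfying (K) and (L) we consider
\begin{equation}\label{pde}
\partial_t[k*(u-u_0)]-\Delta_pu=|u|^{q-2}u\ \text{ in }\Omega\times(0,T),\qquad u=0\ \text{ on }\partial\Omega\times(0,T).
\end{equation}
This is \eqref{ee} in $H=L^2(\Omega)$, with $\varphi^1(w)=\frac1p\|\nabla w\|_p^p$ on $W^{1,p}_0(\Omega)$ and $\varphi^2(w)=\frac1q\|w\|_q^q$ on $L^q(\Omega)$, both extended by $\infty$. Conditions (A1), (B1) and (B2) hold, with $r=q$. We write $X=W^{1,p}_0(\Omega)\cap L^\infty(\Omega)$.

\begin{lemma}[Bounded solutions]\label{L:bdd}
For each $u_0\in X$ there are $T_{\max}=T_{\max}(u_0)\in(0,\infty]$ and an energy solution $u\in L^\infty_{\rm loc}([0,T_{\max});L^\infty(\Omega))$ of \eqref{pde}, which is unbounded if $T_{\max}<\infty$. Locally bounded strong solutions are unique.
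\end{lemma}

\begin{proof}
Let $u,v$ be strong solutions with the same datum, which either are bounded or solve an equation with a Lipschitz source term. Proposition \ref{P:chain} with $\varphi=\frac12\|\cdot\|_2^2$ gives $\|u-v\|_2^2\le C\ell*\|u-v\|_2^2$. Hence $u=v$ by Gronwall's lemma \cite[Lemma 4.5]{AN}.

Replace the source term by $f_M(u)=\min\{|u|,M\}^{q-1}\sgn u$, and let $u_M=u_0+\ell*g_M$ be the solution given by Lemma \ref{L:lip}. Put $F(t)=\|f_M(u_M(t))\|_\infty$ and $y=\|u_0\|_\infty+\ell*F$. Then $(g_M-F,(u_M-y)_+)\le0$. Proposition \ref{P:chain}, applied to $u_M-y$ and $\varphi(w)=\frac12\|w_+\|_2^2$, gives $u_M\le y$. By symmetry, $|u_M|\le y$.

As long as $|u_M|\le M$, the function $u_M$ is an energy solution of \eqref{pde}. By uniqueness, these pieces define a solution $u$ on the union $[0,T_{\max})$ of their intervals. Suppose that $|u|\le R$ on $[0,t_0)$, where $0\le t_0<\infty$. For $M\ge R$ we have $u_M=u$ there, so for $h\le1$
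$$
|u_M|\le\|u_0\|_\infty+L(t_0+1)R^{q-1}+L(h)M^{q-1}\quad\text{on }[0,t_0+h].
$$
This is at most $M$ if we choose first $M$ large and then $h$ small. Hence $T_{\max}>t_0$. This proves both $T_{\max}>0$ and the blow-up alternative.
\end{proof}

For $q\le p^*$ let $S_q=\inf\{\|\nabla w\|_p^p:w\in W^{1,p}_0(\Omega),\ \|w\|_q=1\}>0$.

\begin{lemma}\label{L:level}
Let $q\le p^*$ and $\kappa>0$. There are $C,\vep_0>0$, depending only on $p,q,\Omega$, with the following properties.
\begin{enumerate}
\item[\rm(i)] For $w\in D(\partial\varphi^1)$,
$$
\big\||w|^{q-1}\big\|_2\le C\|(|w|-\kappa)_+\|_q^{q-p}\|\Delta_pw\|_2+C\kappa^{q-1}.
$$
\item[\rm(ii)] Let $u$ be a strong solution of \eqref{pde} on $[0,T)$ with $\|u_0\|_\infty\le\kappa$. If $\int_{\{|u(t)|>\kappa\}}|u(t)|^q\,\dd x\le\vep_0$ for a.e.~$t<T$, then $|u|\le2\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=q(q+p-2)/p>q$. For $w\in D(\partial\varphi^1)$ and $z=\min\{(|w|-\lambda)_+,M\}$ with $\lambda,M>0$, the inequalities of H\"older and Sobolev give
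\begin{align}
\int z^{2q-2}\,\dd x&\le\|z\|_q^{q-p}\|z\|_m^{q+p-2},\label{hol}\\
c\|z\|_m^{q+p-2}&\le(q-1)\int z^{q-2}|\nabla z|^p\,\dd x=(-\Delta_pw,\,z^{q-1}\sgn w).\label{sob}
\end{align}
Thus $\|z^{q-1}\|_2\le C\|z\|_q^{q-p}\|\Delta_pw\|_2$. Taking $\lambda=\kappa$ and letting $M\to\infty$ proves (i). It also follows that \eqref{hol} and \eqref{sob} hold for $M=\infty$, with all terms finite.

For (ii), let $\lambda\in[\kappa,2\kappa]$ and put
$$
z=(|u|-\lambda)_+,\qquad\zeta=z^{q-1}\sgn u,\qquad V(\lambda)=\esssup_{t<T}|\{|u(t)|>\lambda\}| .
$$
Note that $\zeta\in L^2_{\rm loc}([0,T);H)$, because $|\zeta|\le|\eta|$. We have $|u|^{q-1}\le C(z^{q-1}+\kappa^{q-1})$. If $\vep_0$ is small, \eqref{hol} and \eqref{sob} therefore give
$$
(g,\zeta)\le C\kappa^{q-1}\|z\|_m^{q-1}V(\lambda)^{1-(q-1)/m}-\frac c2\|z\|_m^{q+p-2}\quad\text{for a.e. }t .
$$
Since $\|z\|_q\le\|z\|_mV(\lambda)^{1/q-1/m}$, it follows that $(g,\zeta)\le0$ whenever
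$$
\|z\|_q^q>R:=C\big(\kappa^qV(\lambda)\big)^{(q-1)/(p-1)} .
$$
The functional $\varphi(w)=\big(\|(|w|-\lambda)_+\|_q^q-R\big)_+$ is convex and lower-semicontinuous, and $\varphi(u_0)=0$. It has the subgradient $q\zeta(t)1_{\{\|z(t)\|_q^q>R\}}$ at $u(t)$. By Proposition \ref{P:chain}, $\|z(t)\|_q^q\le R$ for a.e.~$t$.

We conclude by De Giorgi's iteration. The numbers $Y_j=\kappa^qV((2-2^{-j})\kappa)$ satisfy $Y_0\le\vep_0$ and, by Chebyshev's inequality, $Y_{j+1}\le C2^{jq}Y_j^{(q-1)/(p-1)}$. The exponent exceeds $1$, so $Y_j\to0$ if $\vep_0$ is small. Hence $V(2\kappa)=0$.
\end{proof}

\begin{theorem}[The subcritical range]\label{T:sub}
Let $\max\{2,p\}<q<p^*$.
\begin{enumerate}
\item[\rm(i)] All conclusions of Theorems {\rm\ref{T:main}} and {\rm\ref{T:dyn}} hold for \eqref{pde} with data in $W^{1,p}_0(\Omega)$. In particular, for the Caputo derivative of order $\alpha\in(0,1]$, every energy solution on $[0,T)$ satisfies, for all $\vep>0$ and $t<T$,
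$$
\|\nabla u(t)\|_p^p+\|u(t)\|_q^q\le C_\vep\Big(1+\|\nabla u_0\|_p^p+\|u_0\|_q^q+(T-t)^{-\frac{\alpha q}{q-2}}\Big)^{1+\vep}.
$$
The last term in the bracket is absent if $T=\infty$.
\item[\rm(ii)] For $u_0\in X$, the solution of Lemma {\rm\ref{L:bdd}} is the only maximal energy solution, and it satisfies \eqref{AE}. The map $T_{\max}:X\to(0,\infty]$ is continuous. In particular, the data of global solutions form a closed subset of $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $s\in(q,p^*)$. The interpolation inequality $\|w\|_q\le\|w\|_s^\theta\|w\|_2^{1-\theta}$, where $0<\theta<1$, gives (B3). Moreover,
\begin{equation}\label{tail}
\int_{\{|w|>\kappa\}}|w|^q\,\dd x\le\kappa^{q-s}\|w\|_s^s\le C\kappa^{q-s}\|\nabla w\|_p^s .
\end{equation}
Choosing $\kappa=C(1+\|\nabla w\|_p)^{s/(s-q)}$ with $C$ large in Lemma \ref{L:level} (i), we obtain (A2) with $\nu=1/2$. This proves (i).

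By \eqref{tail} and Lemma \ref{L:level} (ii), every energy solution with $u_0\in X$ satisfies
$$
\|u(t)\|_\infty\le2\|u_0\|_\infty+C\sup_{[0,t]}\,(1+\|\nabla u\|_p)^{s/(s-q)} .
$$
Hence every such solution is locally bounded, and the solution of Lemma \ref{L:bdd} is maximal. This gives uniqueness. The same inequality and \eqref{main} give \eqref{AE}. Continuity of $T_{\max}$ follows from Theorem \ref{T:dyn} (iii) and uniqueness.
\end{proof}

We now include the critical exponent. Put
$$
E_0:=\frac{pq}{q-p}\,J(u_0),\qquad E_*:=S_q^{q/(q-p)} .
$$
The inequality $E_0<E_*$ says that $J(u_0)$ lies below the depth of the potential well.

\begin{theorem}[Up to the critical exponent]\label{T:crit}
Let $\max\{2,p\}<q\le p^*$ and $L(\infty)=\infty$. If $q=p^*$, suppose that $\Omega$ is of class $C^1$. Let $u_0\in X$, and let $u$ be the solution of Lemma {\rm\ref{L:bdd}}.
\begin{enumerate}
\item[\rm(i)] If $T_{\max}=\infty$, then $u$ is bounded in $W^{1,p}_0(\Omega)$ and
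$$
\limsup_{t\to\infty}\|\nabla u(t)\|_p^p\le E_0,\qquad\limsup_{t\to\infty}\|u(t)\|_q^q\le E_0 .
$$
In particular, $J(u_0)<0$ implies $T_{\max}<\infty$.
\item[\rm(ii)] Let $E_0<E_*$. If $\|u_0\|_q^q<E_*$, then $T_{\max}=\infty$ and $u(t)\to0$ in $L^q(\Omega)$ as $t\to\infty$. Otherwise $T_{\max}<\infty$.
\end{enumerate}
\end{theorem}

Equality holds in (i) for stationary solutions. For the proof we need one more lemma.

\begin{lemma}\label{L:stat}
Let $q=p^*$, let $\Omega$ be of class $C^1$, and let $u$ be an energy solution for which $\D$ is bounded. Let $U$ be a profile of a bounded sequence $(u(t_n))$ in $W^{1,p}_0(\Omega)$, with rescalings $\RR_n$ given by $(x_n,\rho_n)$, and put $\tau_n=\rho_n^{d(q-2)/q}$. Suppose that there are regular times $\sigma_n\le t_n$ such that $(u(\sigma_n))$ is bounded in $W^{1,p}_0(\Omega)$ and
\begin{equation}\label{sigma}
L(t_n-\sigma_n)/\tau_n\to0,\qquad\tau_n\|g(\sigma_n)\|_2^2\to0 .
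\end{equation}
Then $\|\nabla U\|_p^p=\|U\|_q^q$, and either $U=0$ or $\|U\|_q^q\ge E_*$.
\end{lemma}

\begin{proof}
We have $\|\RR_nw\|_2^2=\|w\|_2^2/\tau_n$. By Lemma \ref{L:mod} and \eqref{sigma}, the sequence $W_n=\RR_nu(\sigma_n)$ has the same weak limit $U$ as $\RR_nu(t_n)$. In $\Omega_n=(\Omega-x_n)/\rho_n$ it satisfies
$$
\Delta_pW_n+|W_n|^{q-2}W_n=\tau_n\RR_ng(\sigma_n),
$$
and the right-hand side tends to zero in $L^2$ by \eqref{sigma}.

Suppose that $U\ne0$. Along a subsequence, $\Omega_n$ converges locally to a set $\Omega_\infty$, which is $\Omega$, a half-space or $\R^d$. The function $U$ is a limit of functions of $C^\infty_c(\Omega_\infty)$ in $D^{1,p}(\R^d)$. By Proposition \ref{P:BM}, $-\Delta_pU=|U|^{q-2}U$ in $\Omega_\infty$. Testing by $U$ gives the identity. By scale invariance $S_q$ is also the Sobolev constant of $\R^d$. Hence $S_q\|U\|_q^p\le\|U\|_q^q$, that is, $\|U\|_q^q\ge E_*$.
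\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{T:crit}}]
Since $u$ is locally bounded, it is continuous with values in $L^q(\Omega)$. By \eqref{EI},
\begin{equation}\label{grad}
\|\nabla u(t)\|_p^p\le\Big(1-\frac pq\Big)E_0+\frac pq\,\|u(t)\|_q^q .
\end{equation}
In (i) it therefore suffices to estimate $\|u(t)\|_q$.

\smallskip\noindent
\emph{Step 1: assertion {\rm(i)} for $q<p^*$.} By Theorem \ref{T:sub}, the orbit is precompact in $L^q(\Omega)$. Each limit point $w$ is stationary and has $J(w)\le J(u_0)$. Hence $\|w\|_q^q=\|\nabla w\|_p^p=\frac{pq}{q-p}J(w)\le E_0$. As above, $w=0$ or $\|w\|_q^q\ge E_*$.

\smallskip\noindent
\emph{Step 2: profiles at large times.} Let $q=p^*$ and $T_{\max}=\infty$. Suppose that $t_n\to\infty$, that $s_n<t_n$ are regular times with $g(s_n)\to0$, and that $u$ is bounded in $W^{1,p}_0(\Omega)$ on $\bigcup_n[s_n,t_n]$. We claim that Lemma \ref{L:stat} applies to every profile of $(u(t_n))$.

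By Proposition \ref{P:diss} and Lemma \ref{L:vanish} (i), $\D$ is bounded and there are $\vep_n\to0$ with $\D(t_n)/\vep_n\to0$. The sequence $(\tau_n)$ is bounded, so for large $n$ we may define $h_n\le1$ by $L(h_n)=\vep_n\tau_n$. If $t_n-s_n\le h_n$, take $\sigma_n=s_n$. Otherwise take the time $\sigma_n\in(t_n-h_n,t_n)$ given by \eqref{mean}. In both cases $\sigma_n\in[s_n,t_n]$, and \eqref{sigma} holds.

\smallskip\noindent
\emph{Step 3: assertion {\rm(i)} for $q=p^*$.} Suppose that $\|u(t_n')\|_q^q>E>E_0$ for some $t_n'\to\infty$. By Lemma \ref{L:vanish} (i) and \eqref{mean}, there are regular $s_n\in(t_n'-1,t_n')$ with $g(s_n)\to0$. By \eqref{one}, $u(s_n)$ is bounded in $H$, so
$$
\|u(s_n)\|_q^q-\|\nabla u(s_n)\|_p^p=(g(s_n),u(s_n))\to0 .
$$
With \eqref{grad} this gives $\limsup\|u(s_n)\|_q^q\le E_0$. For large $n$, let $t_n\in(s_n,t_n')$ be the first time after $s_n$ at which $\|u\|_q^q=E$. By \eqref{grad}, Step 2 applies. Proposition \ref{P:prof} now yields
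$$
E=\sum_j\|U^j\|_q^q=\sum_j\|\nabla U^j\|_p^p\le\Big(1-\frac pq\Big)E_0+\frac pq\,E<E,
$$
which is a contradiction.

\smallskip\noindent
\emph{Step 4: assertion {\rm(ii)}.} If $\|u(t)\|_q^q\le E_*$, then $\|u(t)\|_q^q\le S_q\|u(t)\|_q^p\le\|\nabla u(t)\|_p^p$, and \eqref{grad} gives $\|u(t)\|_q^q\le E_0$. So the continuous function $\|u(\cdot)\|_q^q$ omits the interval $(E_0,E_*]$. If $\|u_0\|_q^q\ge E_*$, it stays above $E_*$, and (i) forces $T_{\max}<\infty$.

Let $\|u_0\|_q^q<E_*$. Then $\|u(t)\|_q^q\le E_0$ for all $t<T_{\max}$, so $\Phi(u)$ and $Q$ are bounded. If $q<p^*$, then $T_{\max}=\infty$ by maximality, and all limit points vanish by Step 1.

It remains to treat $q=p^*$. Suppose that $T_{\max}<\infty$, and let $t_n\to T_{\max}$. Consider a profile $U^j$ of $(u(t_n))$ with $j\ge1$, so that $\tau_n\to0$. By Lemma \ref{L:vanish} (ii),
$$
\omega_n:=\int_{t_n-L^{-1}(\tau_n)}^{t_n}\ell(t_n-s)\|g(s)\|_2^2\,\dd s\to0 .
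$$
Choose $\vep_n\to0$ with $\omega_n/\vep_n\to0$. The first inequality in \eqref{mean}, with $L(h)=\vep_n\tau_n$, provides times satisfying \eqref{sigma}. Since $\|U^j\|_q^q\le E_0<E_*$, Lemma \ref{L:stat} gives $U^j=0$. Thus $\|u(t_n)\|_q\to\|U^0\|_q$ along a subsequence, and so $u(t_n)\to U^0$ strongly in $L^q(\Omega)$.

The orbit is therefore precompact in $L^q(\Omega)$, and Lemma \ref{L:level} (ii) applies with a large $\kappa$. Then $u$ is bounded, contrary to Lemma \ref{L:bdd}. Hence $T_{\max}=\infty$. Finally, for any $t_n\to\infty$, choose $s_n\in(t_n-1,t_n)$ as in Step 3. By Step 2 and $E_0<E_*$, all profiles of $(u(t_n))$ vanish. So $u(t)\to0$ in $L^q(\Omega)$.
\end{proof}

\begin{remark}[Arbitrary exponents]
Theorem \ref{T:approx} applies to \eqref{pde} even if $q>p^*$. Write $u(t)=v_0+\sum_n(v_{n+1}-v_n)$ and let $2\le s<q$. Interpolation between $L^2$ and $L^q$ bounds the $n$th term in $L^s$ by $C^{n+1}\e^{-\theta n^2}\Lambda(t)^{1/q}$ for some $\theta>0$. Hence $\|u(t)\|_s\le C_s\Lambda(t)^{1/q}$. For the Caputo derivative of order $\alpha\in(0,1]$ and every $q>\max\{2,p\}$, each energy solution on $[0,T)$ therefore satisfies
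$$
\|u(t)\|_s\le C_s\Big(\Phi(u_0)^{1/q}+(T-t)^{-\alpha/(q-2)}\Big),\qquad2\le s<q .
$$
\end{remark}

\begin{thebibliography}{99}

\bibitem{A19} G.~Akagi, \emph{Fractional flows driven by subdifferentials in Hilbert spaces}, Israel J. Math. \textbf{234} (2019), 809--862.

\bibitem{AN} G.~Akagi and Y.~Nakajima, \emph{Time-fractional gradient flows for nonconvex energies in Hilbert spaces}, arXiv:2501.08059.

\bibitem{Ar} S.~Aryan, \emph{Continuous-in-time bubbling for the energy-critical heat flow}, arXiv:2512.18840.

\bibitem{BM} L.~Boccardo and F.~Murat, \emph{Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations}, Nonlinear Anal. \textbf{19} (1992), 581--597.

\bibitem{BRT} M.~B.~Borikhanov, M.~Ruzhansky and B.~T.~Torebek, \emph{Qualitative properties of solutions to a nonlinear time-space fractional diffusion equation}, arXiv:2205.15664.

\bibitem{Br} H.~Br\'ezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

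\bibitem{CL} T.~Cazenave and P.-L.~Lions, \emph{Solutions globales d'\'equations de la chaleur semi lin\'eaires}, Comm. Partial Differential Equations \textbf{9} (1984), 955--978.

\bibitem{FLY} G.~Floridia, Y.~Liu and M.~Yamamoto, \emph{Blowup in $L^1(\Omega)$-norm and global existence for time-fractional diffusion equations with polynomial semilinear terms}, arXiv:2302.12724.

\bibitem{Fr} M.~Fritz, \emph{A semiconvex counterexample to energy monotonicity for time-fractional gradient flows}, arXiv:2608.01188.

\bibitem{Gi} Y.~Giga, \emph{A bound for global solutions of semilinear heat equations}, Comm. Math. Phys. \textbf{103} (1986), 415--421.

\bibitem{GMS} Y.~Giga, S.~Matsui and S.~Sasayama, \emph{Blow up rate for semilinear heat equations with subcritical nonlinearity}, Indiana Univ. Math. J. \textbf{53} (2004), 483--514.

\bibitem{Is} H.~Ishii, \emph{Asymptotic stability and blowing up of solutions of some nonlinear equations}, J. Differential Equations \textbf{26} (1977), 291--319.

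\bibitem{Le} H.~A.~Levine, \emph{Some nonexistence and instability theorems for solutions of formally parabolic equations of the form $Pu_t=-Au+\mathcal F(u)$}, Arch. Rational Mech. Anal. \textbf{51} (1973), 371--386.

\bibitem{Ok} M.~Okumura, \emph{Profile decomposition in Sobolev spaces and decomposition of integral functionals II: homogeneous case}, arXiv:2109.08177.

\bibitem{O77} M.~\^Otani, \emph{On existence of strong solutions for $du/dt+\partial\psi^1(u(t))-\partial\psi^2(u(t))\ni f(t)$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{24} (1977), 575--605.

\bibitem{O79} M.~\^Otani, \emph{Existence and asymptotic stability of strong solutions of nonlinear evolution equations with a difference term of subdifferentials}, Qualitative Theory of Differential Equations (Szeged, 1979), Colloq. Math. Soc. J\'anos Bolyai \textbf{30}, North-Holland, 795--809.

\bibitem{PS} L.~E.~Payne and D.~H.~Sattinger, \emph{Saddle points and instability of nonlinear hyperbolic equations}, Israel J. Math. \textbf{22} (1975), 273--303.

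\bibitem{Q99} P.~Quittner, \emph{A priori bounds for global solutions of a semilinear parabolic problem}, Acta Math. Univ. Comenianae \textbf{68} (1999), 195--203.

\bibitem{Q03} P.~Quittner, \emph{Continuity of the blow-up time and a priori bounds for solutions in superlinear parabolic problems}, Houston J. Math. \textbf{29} (2003), 757--799.

\bibitem{Q24} P.~Quittner, \emph{A priori estimates of solutions to local and nonlocal superlinear parabolic problems}, arXiv:2412.05855.

\bibitem{So} S.~Solimini, \emph{A note on compactness-type properties with respect to Lorentz norms of bounded subsets of a Sobolev space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{12} (1995), 319--337.

\bibitem{Ti} C.~Tintarev, \emph{Concentration analysis and cocompactness}, arXiv:1309.3431.

\bibitem{Ts} M.~Tsutsumi, \emph{Existence and nonexistence of global solutions for nonlinear parabolic equations}, Publ. Res. Inst. Math. Sci. \textbf{8} (1972), 211--229.

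\bibitem{VZ} V.~Vergara and R.~Zacher, \emph{Stability, instability, and blowup for time fractional and other nonlocal in time semilinear subdiffusion equations}, J. Evol. Equ. \textbf{17} (2017), 599--626.

\bibitem{Za} R.~Zacher, \emph{Weak solutions of abstract evolutionary integro-differential equations in Hilbert spaces}, Funkcial. Ekvac. \textbf{52} (2009), 1--18.

\end{thebibliography}
\end{document}
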